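\documentclass[3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\begin{frontmatter}
\title{\textbf{On the rate of convergence to the convex hull of Brownian motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a Berry--Esseen bound for the convex hull of a centred random walk in $\R^d$, uniformly over all increasing families of convex sets. If the steps have a moment of order $p\in(2,3]$, the error is $n^{-(p-2)/2}$ up to a power of $\log n$. The exponent of $n$ is best possible, and for $p=3$, $d\ge2$ a logarithmic factor is necessary. We also show that homogeneous functionals of the Brownian convex hull have real-analytic densities. The results apply to intrinsic volumes, diameter, width, inradius and covering probabilities.
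\end{abstract}
\end{frontmatter}

\section{Introduction}

Convex hulls of random walks are basic objects of stochastic geometry and serve as models of animal home ranges, see the survey \cite{mcr}. Their mean characteristics are known in great detail from the work of Spitzer and Widom \cite{sw}, Barndorff-Nielsen and Baxter \cite{bnb}, and Vysotsky and Zaporozhets \cite{vz}. Wade and Xu \cite{wx} proved that the rescaled hull of a centred planar walk converges in law to the hull of Brownian motion, and deduced non-Gaussian limits for its perimeter and area. Higher dimensions are treated in \cite{lmw}.

The accuracy of this approximation is much less understood. On the line, Nagaev \cite{nag} obtained the rate $n^{-1/2}$ for boundary crossing probabilities under a third moment; see \cite{dtw} for conditioned walks. For $d\ge2$ we know of no published rate for the distribution of the perimeter, the volume or the diameter. There are two obstacles. First, little is known about the limit laws. The probability that the Brownian hull contains a given point was found recently by Kabluchko \cite{kab1,kab2}, but work on the size of the hull has mostly concerned moments, see \cite{cps}. We are not aware of a proof that these functionals have bounded densities in general. Second, the path itself converges slowly. Under a $p$th moment, Borovkov's bound \cite{bor} for the Prokhorov distance between the laws of the paths is $n^{-(p-2)/(2p+2)}$, and this exponent cannot be improved \cite{sak}. For $p=3$ this route gives $n^{-1/8}$ at best, even when a bounded density is available.

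This paper overcomes both obstacles. We show that the hull converges at the rate of the ordinary central limit theorem, up to logarithms. For $p=3$ the bound is $n^{-1/2}(\log n)^{3d+11}$. It holds simultaneously for all events that are preserved when the hull is enlarged, with no smoothness, convexity or homogeneity assumption on the event.

Nearly optimal rates are known for maxima of high-dimensional sums with a well-conditioned covariance matrix \cite{cck}. They do not apply here, because neighbouring positions of a walk are almost perfectly correlated and our events need not be convex. We use instead the fact that the hull does not see the parts of the path that lie deep inside it. This lets us spread one step over many Gaussian steps without changing the hull.

Several ingredients come from earlier work. We use a randomized Lindeberg interpolation, as in \cite{dz,cckk}. We bound the error by a fraction of itself, as in \cite{ber,got}. Facets are counted by cyclic permutations of steps, following \cite{bnb,vz}. The coin tosses in Lemma~\ref{mellin} are in the spirit of the extraction of Bernoulli parts in local limit theorems \cite{mcd}.

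A second result, of separate interest, is that every homogeneous functional of the Brownian hull has a real-analytic density on $(0,\infty)$. For the classical functionals this density is bounded.

Section~\ref{sec2} fixes the notation. Section~\ref{sec3} contains the assumption, the theorem on densities and the auxiliary estimates. The rate is proved in Section~\ref{sec4}. Section~\ref{sec5} gives applications and lower bounds, and Section~\ref{sec6} lists what remains open.

\section{Notations}\label{sec2}

Let $d\ge1$. Denote by $\cK$ the space of compact convex subsets of $\R^d$ that contain the origin, with the Hausdorff metric $d_H$. The support function of $A\in\cK$ is $h_A(u)=\max_{x\in A}\langle x,u\rangle$, $u\in S^{d-1}$, so that $d_H(A,A')=\max|h_A-h_{A'}|$. Put
\[
\delta(A):=\min h_A,\qquad R(A):=\max h_A .
\]
Thus $\delta(A)$ is the distance from the origin to $\partial A$.

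Let $S_0=0,S_1,S_2,\dots$ be a random walk whose steps are independent copies of a vector $X$, and let $W$ be a standard Brownian motion in $\R^d$. We write
\[
H_n:=\conv\{S_0,\dots,S_n\},\qquad K_t:=\conv W([0,t]),\qquad K:=K_1 .
\]
The letter $\xi$ denotes a standard normal vector, $\mathbf 1$ an indicator, and $\ell:=\log n$.

\begin{definition}
A Borel family $\cA\subset\cK$ is called increasing if $A\in\cA$ and $A\subset A'\in\cK$ imply $A'\in\cA$. The uniform metric for random elements $Y_1,Y_2$ of $\cK$ is
\[
\rho(Y_1,Y_2):=\sup_{\cA}\,|P(Y_1\in\cA)-P(Y_2\in\cA)|,
\]
where the supremum is over all increasing families.
\end{definition}

\begin{definition}
A Borel functional $F:\cK\to[0,\infty]$ is homogeneous of degree $a>0$ if $F(tA)=t^aF(A)$ for $t>0$. It is called a size functional if, in addition, it is increasing, $F(A-x)=F(A)$ for $x\in A$, and its value at the unit ball is positive and finite.
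\end{definition}

For $s\in\R$ define the parallel sets and families
\[
A^s:=\{x:\langle x,u\rangle\le h_A(u)+s\ \text{ for all }u\in S^{d-1}\},\qquad
\cA^s:=\{A\in\cK:A^s\in\cA\}.
\]
The set $A^s$ belongs to $\cK$ exactly when $\delta(A)\ge -s$, and there the map $A\mapsto A^s$ is upper semicontinuous, hence Borel. If $\cA$ is increasing, then so is every $\cA^s$. These families grow with $s$, we have $\cA^0=\cA$, and
\begin{equation}\label{shift}
A\in\cA^s,\quad d_H(A,A')\le r\quad\Longrightarrow\quad A'\in\cA^{s+r}.
\end{equation}
For a continuous function $f$ on $\cK$ let
\[
\omega_f(A,r):=\sup\{|f(A')-f(A)|:\ A'\in\cK,\ d_H(A,A')\le r\}.
\]

\section{Assumptions and auxiliary results}\label{sec3}

\begin{assumption}\label{ass}
The vector $X$ has mean zero and identity covariance matrix, and $\E\|X\|^p\le\beta$ for some $p\in(2,3]$.
\end{assumption}

We enlarge $\beta$, if necessary, so that $\xi$ also satisfies Assumption~\ref{ass}. The positive constants $c$ and $C$ depend only on $d,p,\beta$ and may change from line to line. In estimates containing $\ell$, the number $n$ is larger than such a constant.

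\begin{rem}
Invertible linear maps preserve increasing families. Hence the main result holds for any non-degenerate covariance matrix, with the same linear map applied to $K$.
\end{rem}

We begin with the limit law.

\begin{lemma}\label{mellin}
Let $\lambda\in\R$, and let $G:\cK\to\mathbb C$ be a Borel function with $|G|\le1$ and $G(tA)=t^{i\lambda}G(A)$ for all $t>0$. Then $|\E G(K)|\le Ce^{-c|\lambda|}$, where $c$ and $C$ depend only on $d$.
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$. Put $T:=\lambda/(2\pi)$ and $m:=\lfloor T/3\rfloor$.

Consider Brownian paths $U^0$ and $U^1$ of durations $1$ and $2$, started at the origin. On the event that the path stays in the unit ball, its endpoint has a positive density in the open ball. So $U^0$ and $U^1$ can be coupled in such a way that, with positive probability, both stay in the unit ball and their endpoints coincide. Let $V$ be an independent Brownian path of duration $1$. With positive probability its hull contains the unit ball centred at its endpoint. Call the triple $(V,U^0,U^1)$ good if both events occur, and let $c_1>0$ be the probability of this.

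Take $m$ independent triples and independent fair coins $\epsilon_1,\dots,\epsilon_m\in\{0,1\}$. Concatenate $V_1,U_1^{\epsilon_1},\dots,V_m,U_m^{\epsilon_m}$ and one more independent Brownian path of duration $T-5m/2$. Let $\tilde K$ be the hull of the result. Put $J:=\sum\epsilon_r$ and $y:=J-m/2$. Given the coins, the concatenation is a Brownian path of duration $T+y$. By Brownian scaling,
\begin{equation}\label{parity}
\E\,(-1)^JG(\tilde K)=\E G(K)\cdot\E\,(-1)^J(T+y)^{i\lambda/2}.
\end{equation}

If the $r$th triple is good, then changing $\epsilon_r$ moves no other piece, and both versions of the changed piece lie in the hull of the preceding piece $V_r$. So $\tilde K$ stays the same while $(-1)^J$ changes sign. Averaging first over the coins shows that the left side of (\ref{parity}) has modulus at most $(1-c_1)^m$.

Since $|y|\le T/2$,
\[
\Big|\frac\lambda2\log(T+y)-\frac\lambda2\log T-\pi y\Big|\le\frac{\pi y^2}{T}.
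\]
The number $(-1)^Je^{i\pi y}=e^{-i\pi m/2}$ is not random. Hence the last factor in (\ref{parity}) has modulus at least $1-\pi\E y^2/T\ge1-\pi/12>1/2$. Thus $|\E G(K)|\le2(1-c_1)^m$.
\end{proof}

\begin{theorem}\label{dens}
Let $F$ be a homogeneous functional. Then the restriction of the law of $F(K)$ to $(0,\infty)$ has a real-analytic density. If $F$ is a size functional, then $0<F(K)<\infty$ almost surely and the density is bounded.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{mellin} to $G=F^{i\lambda}\mathbf 1\{0<F<\infty\}$. It shows that the law of $\log F(K)$ on $\R$ has an exponentially decreasing Fourier transform. So this law has a bounded analytic density $\varphi$, which is Lipschitz with some constant $L$. The density of $F(K)$ is $\varphi(\log x)/x$.

Let $F$ be a size functional of degree $a$. Then $F(K)$ is finite, and it is at least a constant times the $a$th power of the inradius of $K$. Split the path into $\lfloor r^{-2}\rfloor$ pieces of duration $r^2$. Independently, the hull of each piece contains a ball of radius $r$ with probability at least $c$. So the inradius is less than $r$ with probability at most $(1-c)^{\lfloor r^{-2}\rfloor}$. Hence $P(F(K)\le x)=O(x^2)$ as $x\to0$. Finally, the Lipschitz property gives
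\[
\varphi(\log x)^2\le2L\int_{-\infty}^{\log x}\varphi(s)\,\mathrm ds=2L\,P(F(K)\le x),
\]
so $\varphi(\log x)/x$ is bounded.
\end{proof}

The next lemma is classical. We include a proof because we need constants that are uniform in the law of the steps.

\begin{lemma}\label{oned}
Let $w_k$ be a random walk on $\R$ whose steps satisfy Assumption~{\rm\ref{ass}}, and let $\tau:=\min\{k\ge1:w_k>0\}$. There is $c_0=c_0(p,\beta)>0$ such that, for all integers $s\ge1$,
\[
P(\tau>s)\le Cs^{-1/2},\qquad P(\tau>s,\ w_s\le-c_0\sqrt s)\ge cs^{-1/2}.
\]
\end{lemma}

\begin{proof}
The Berry--Esseen inequality \cite[Chapter~5]{pet} gives $P(w_k\le0)\le1/2+Ck^{1-p/2}$. By the Sparre Andersen identity \cite[Section~XII.7]{fel}, for $0<x<1$,
\[
\sum_{s\ge0}x^sP(\tau>s)=\exp\Big(\sum_{k\ge1}\frac{x^k}{k}P(w_k\le0)\Big)\le\frac{C}{\sqrt{1-x}}.
\]
Take $x=s/(s+1)$. As $P(\tau>s)$ decreases in $s$, the first bound follows.

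H\"older's inequality gives $\E|w_1|\ge\beta^{-1/(p-2)}$. By optional stopping,
\[
\E[-w_s;\tau>s]=\E[w_\tau;\tau\le s]\ge\tfrac12\E|w_1|\ge c,\qquad
\E[w_s^2;\tau>s]\le\E\min(\tau,s)\le C\sqrt s .
\]
By the first bound, the event $\{\tau>s,\ w_s>-c_0\sqrt s\}$ contributes at most $Cc_0$ to the first expectation. Choose $c_0$ small and apply the Cauchy--Schwarz inequality to the remaining part.
\end{proof}

\begin{lemma}\label{half}
Let $X$ have a density and satisfy Assumption~{\rm\ref{ass}}. For all integers $t\ge0$ and all $a\ge0$,
\[
P(\delta(H_t)\le a)\le C\,(1+a)\,(t+1)^{-1/2}\log^{d-1}(t+3).
\]
\end{lemma}

\begin{proof}
First let $a=0$. For $d=1$ the claim follows from Lemma~\ref{oned}, so assume that $t\ge d\ge2$. Almost surely $S_1,\dots,S_t$ span $\R^d$. If $\delta(H_t)=0$, the convex cone that they generate is not $\R^d$ and therefore has a facet. So there are indices $0=i_0<i_1<\dots<i_{d-1}\le t$ such that $\langle S_i,u\rangle\le0$ for all $i\le t$, where $u$ is one of the two unit normals to the span of $S_{i_1},\dots,S_{i_{d-1}}$.

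Fix the indices and the choice of normal. Put $g_r:=i_r-i_{r-1}$ for $r<d$, and $g_d:=t-i_{d-1}+1$. Cyclic permutations of the steps inside the blocks $(i_{r-1},i_r]$ preserve $u$ and the law of the walk. The numbers $\langle S_i,u\rangle$ vanish at both ends of each block. For $i_{r-1}\le i<i_r$ they are almost surely distinct, because the sum over a proper sub-block and the $d-1$ block sums have a joint density in $(\R^d)^d$. Hence exactly one of the $g_r$ cyclic permutations makes all of them non-positive.

The steps after $i_{d-1}$ are independent of the earlier ones, and Lemma~\ref{oned} applies to their projections on $u$. Therefore
\[
P(\delta(H_t)=0)\le C\sum_{g_1+\dots+g_d=t+1}\frac{1}{g_1\cdots g_{d-1}\sqrt{g_d}}\le\frac{C\log^{d-1}(t+3)}{\sqrt{t+1}}.
\]
For the last inequality, note that in each term some $g_r$ is at least $(t+1)/d$, and sum over the others.

Now let $a>0$ and $s:=\lceil(1+a)^2/c_0^2\rceil$. If $s>t$, the claim is trivial. Otherwise consider a walk of $s+t$ steps. Let $H'$ be the hull of the walk formed by its last $t$ steps, and let $u$ be a measurable choice of a minimizer of $h_{H'}$. By Lemma~\ref{oned}, given $H'$, with probability at least $cs^{-1/2}$ we have $\langle S_i,u\rangle\le0$ for $i\le s$ and $\langle S_s,u\rangle\le-a$. If also $\delta(H')\le a$, then $\delta(H_{s+t})=0$. Thus
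\[
P(\delta(H_t)\le a)\le C\sqrt s\,P(\delta(H_{s+t})=0),
\]
and the case $a=0$ completes the proof.
\end{proof}

We now show that the walk approaches the boundary of its hull during very few time intervals. Put $N:=n-1$. For $1\le m\le N$, call an index $i\le N$ shallow if the distance from $S_i$ to $\partial H_N$ is at most $2\sqrt m$. Let $\cZ_m$ be the set of $k\in\{0,\dots,N\}$ that lie within $2m$ of a shallow index.

\begin{lemma}\label{count}
Under the conditions of Lemma~{\rm\ref{half}}, $P(\#\cZ_m>Cm\ell^{2d})\le n^{-10}$.
\end{lemma}

\begin{proof}
Consider the blocks $[bm,(b+1)m]$ with $0\le b<B:=\lfloor N/m\rfloor$. Mark a block if it contains a shallow index, and let $U$ be the number of marked blocks. Then $\#\cZ_m\le6m(U+1)$.

Let $D_b$ be the diameter of the set of positions of the walk in block $b$. Doob's inequality gives $\E D_b^2\le Cm$. Consider the walk started at the right end of the block and run forwards through $s_+$ blocks. Consider also the walk started at its left end and run backwards through $s_-$ blocks. If $b$ is marked, the hulls of both walks, viewed from their starting points, satisfy $\delta\le D_b+2\sqrt m$. These two walks and $D_b$ are independent. By Lemma~\ref{half}, this necessary condition has probability at most
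\begin{equation}\label{oneblock}
\frac{C\ell^{2d-2}\,\E(1+D_b/\sqrt m)^2}{\sqrt{(1+s_-)(1+s_+)}}\le\frac{C\ell^{2d-2}}{\sqrt{(1+s_-)(1+s_+)}} .
\end{equation}
If $s_-$ or $s_+$ is zero, the corresponding probability is simply bounded by $1$.

Take $b_1<\dots<b_q$. Give $b_1$ all the blocks on its left, and $b_q$ all the blocks on its right. Give each of $b_r$ and $b_{r+1}$ the nearest $\lfloor(b_{r+1}-b_r-1)/2\rfloor$ blocks between them. The $q$ necessary conditions now involve disjoint sets of steps. By (\ref{oneblock}),
\[
P(b_1,\dots,b_q\text{ are marked})\le\frac{(C\ell^{2d-2})^q}{\sqrt{(b_1+1)(B-b_q)}}\prod_{r=1}^{q-1}\frac1{b_{r+1}-b_r}.
\]
When the differences $b_{r+1}-b_r$ are fixed, the sum of $((b_1+1)(B-b_q))^{-1/2}$ over $b_1$ is at most $4$. Summing over the differences gives $\E\binom Uq\le(C\ell^{2d-1})^q$. Hence $P(U\ge x)\le(Cq\ell^{2d-1}/x)^q$ for $x\ge q$. Take $q=\lceil10\ell\rceil$ and $x=eCq\ell^{2d-1}$.
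\end{proof}

The following bound plays the role of a bounded density for an arbitrary increasing family.

\begin{lemma}\label{anti}
For every increasing family $\cA$ and every $r\ge1$,
\[
P(K_n\in\cA^r\setminus\cA^{-r})\le Cr\,\ell^{d+3}n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(K_n)$ and $R=R(K_n)$. The event $E:=\{\sqrt n/\ell\le R\le\ell\sqrt n\}$ fails with probability at most $Ce^{-c\ell^2}\le1/n$. The set $K_n$ contains the hull of the Gaussian walk $W(0),\dots,W(n)$. So Lemma~\ref{half} gives
\begin{equation}\label{origin}
P(\delta\le2r)\le Cr\ell^{d-1}n^{-1/2},\qquad P(\delta\le bR)\le Cb\ell^d\quad\text{for }b\ge n^{-1/2}.
\end{equation}

Put $F(A):=\sup\{x>0:A/x\in\cA\}$, with $\sup\emptyset=0$. This functional is Borel and homogeneous of degree $1$. The event $\{\delta\le bR\}$ is invariant under dilations. Consider the law of $\log F(K_n)$, restricted to this event and to finite values. By (\ref{origin}) and Lemma~\ref{mellin}, its Fourier transform is at most $C\min(b\ell^d,e^{-c|\lambda|})$ in modulus. Split the inversion integral at $|\lambda|=\ell/c$. It follows that this law has a density bounded by $Cb\ell^{d+1}$.

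Suppose that $E$ holds and $2^jr<\delta\le2^{j+1}r$ for some $j\ge1$. Then $j\le C\ell$, and $\delta\le bR$ with $b=2^{j+1}r\ell/\sqrt n$. Moreover,
\[
(1-2^{-j})K_n\subset K_n^{-r}\subset K_n^r\subset(1+2^{-j})K_n .
\]
So $K_n\in\cA^r\setminus\cA^{-r}$ implies $|\log F(K_n)|\le2^{1-j}$. The probability that all this happens is at most $C2^{-j}b\ell^{d+1}\le Cr\ell^{d+2}n^{-1/2}$. Sum over $j$, and add the probabilities of $\{\delta\le2r\}$ and of the complement of $E$.
\end{proof}

\begin{lemma}\label{markov}
Let $\psi\in C^\infty(\R)$ and $\sigma>0$. Suppose that $|\psi^{(q)}|\le2\sqrt{q!}\,\sigma^{-q}$ for all $q\ge1$, and that $|\psi|\le b$ on $[-\sigma,\sigma]$. Then
\[
|\psi^{(j)}|\le C\ell^{2j}\sigma^{-j}(b+n^{-3})\quad\text{on }[-\sigma,\sigma],\qquad j=1,2,3.
\]
\end{lemma}

\begin{proof}
We may take $\sigma=1$. Let $Q$ be the Taylor polynomial of $\psi$ at zero of degree $\nu=\lceil\ell\rceil$. On $[-1,1]$ and for $0\le j\le3$,
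\[
|\psi^{(j)}-Q^{(j)}|\le\frac{2\sqrt{(\nu+1)!}}{(\nu+1-j)!}\le n^{-3}.
\]
Now apply $j$ times Markov's inequality $\max_{[-1,1]}|Q'|\le\nu^2\max_{[-1,1]}|Q|$.
\end{proof}

\section{Main result}\label{sec4}

\begin{theorem}\label{rate}
Under Assumption~{\rm\ref{ass}}, for all $n\ge2$,
\[
\rho\big(n^{-1/2}H_n,\,K\big)\le C\,n^{-(p-2)/2}(\log n)^{3d+11},
\]
where $C$ depends only on $d$, $p$ and $\beta$.
\end{theorem}

\begin{rem}
The exponent of $n$ is $p+1$ times the exponent for the Prokhorov distance between the paths. It is the same as in the Berry--Esseen inequality for a single sum, and it does not depend on $d$.
\end{rem}

For $\theta\in[0,1]$ consider the walk in which each step, independently, is a copy of $\xi$ with probability $\theta$ and a copy of $X$ otherwise. Its steps satisfy Assumption~\ref{ass}. Denote the hull of its first $n$ steps by $H_n^\theta$. The superscript here is a label and does not denote a parallel set. The core of the proof is the next estimate.

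\begin{lemma}\label{lind}
Let $X$ have a density and satisfy Assumption~{\rm\ref{ass}}. Let $f:\cK\to[0,1]$ be continuous, let $M\ge1/n$, and suppose that
\begin{equation}\label{osc}
\E\,\omega_f(H^\theta_{n-1},r)\le Mr\qquad\text{for all }\theta\in[0,1],\ r\ge1 .
\end{equation}
Then, for all $\theta\in[0,1]$,
\[
|\E f(H_n^\theta)-\E f(H_n^1)|\le CMn^{(3-p)/2}\ell^{2d+8}.
\]
\end{lemma}

\begin{proof}
Fix $\theta$. In this proof $S_0,\dots,S_N$ is the mixed walk with $N=n-1$ steps, and $H$ is its hull. Inserting an extra step $z$ at time $k$ produces the hull
\[
H(k,z):=\conv\big(\{S_i:i\le k\}\cup\{S_i+z:i\ge k\}\big).
\]
The law of the $n$ steps is a product measure, so with $g_k(z):=\E f(H(k,z))$ we have
\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm d\theta}\,\E f(H_n^\theta)=\sum_{k=0}^N\big(\E g_k(\xi)-\E g_k(X)\big).
\end{equation}
By (\ref{osc}), $|g_k(z)-g_k(0)|\le M\max(1,\|z\|)$. Hence (\ref{deriv}) is at most $CMn$ in modulus, and its integral over $\theta\le\ell^2/N$ is at most $CM\ell^2$.

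From now on $\theta\ge\ell^2/N$. We shall approximate $g_k$ by a quadratic polynomial, whose expectations at $X$ and $\xi$ agree.

\emph{Step 1: spreading the inserted step.} Put
\[
m_0:=\lceil\ell^2/\theta\rceil,\qquad m_j:=\min(2^jm_0,N),\qquad\sigma_j:=\sqrt{\theta m_j/2},\qquad0\le j\le J,
\]
where $J\le2\ell$ is the first index with $m_J=N$. Then $1\le\sigma_0\le\ell$ and $\sigma_j\le\sigma_{j+1}\le\sqrt2\,\sigma_j$.

Let $\Gamma\subset\{1,\dots,N\}$ be the set of times at which the Gaussian alternative was chosen. Let $\Omega_0$ be the event that every interval of $m\ge m_0$ consecutive times in $\{1,\dots,N\}$ contains at least $\theta m/2$ elements of $\Gamma$. By Chernoff's bound, $P(\Omega_0^c)\le n^2e^{-\ell^2/8}\le n^{-3}$. We may therefore replace $g_k$ in (\ref{deriv}) by
\[
\tilde g_k(z):=\E[f(H(k,z));\Omega_0],
\]
with a total error of at most $2n^{-2}\le M$.

For each $k$ and $j$ fix an integer $a$ with $0\le a\le k\le a+m_j\le N$. On $\Omega_0$ the number $\nu$ of Gaussian steps in $(a,a+m_j]$ is at least $\sigma_j^2$. Add $z/\nu$ to each of them, and let $H_j(k,z)$ be the hull of the resulting walk. Define
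\[
G_{k,j}(z):=\E[f(H_j(k,z));\Omega_0]\quad(0\le j\le J),\qquad G_{k,J+1}(z):=\E[f(H);\Omega_0].
\]
Condition on $\Gamma$ and on the other steps, and differentiate the density of the $\nu$ shifted Gaussian steps. A derivative of order $q$ along a unit vector produces the factor $\nu^{-q/2}\mathrm{He}_q(\zeta)$, where $\zeta$ is standard normal and $\mathrm{He}_q$ is the Hermite polynomial. Since $\E|\mathrm{He}_q(\zeta)|\le\sqrt{q!}$, all such derivatives of $G_{k,j}$, $j\le J$, are bounded by $\sqrt{q!}\,\sigma_j^{-q}$. Those of
\[
D_{k,j}:=G_{k,j}-G_{k,j+1},\qquad0\le j\le J,
\]
are consequently bounded by $2\sqrt{q!}\,\sigma_j^{-q}$.

\emph{Step 2: spreading rarely changes the hull.} Let $\|z\|\le\sigma_j$, so that $\|z\|\le\sqrt{m_j}$. Compare the point sets that generate $H(k,z)$, $H_j(k,z)$ and, if $j<J$, $H_{j+1}(k,z)$. In each of them, every point lies within $\|z\|$ of the corresponding $S_i$. The points with $|i-k|>2m_j$ are the same in all of them.

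Suppose that $k\notin\cZ_{m_j}$. In any direction $u$, each of these hulls has support function at least $h_H(u)-\sqrt{m_j}$. A point with $|i-k|\le2m_j$ has scalar product with $u$ strictly less than $h_H(u)-2\sqrt{m_j}+\sqrt{m_j}$. So such points are never extreme, and the hulls coincide. For $j=J$ every $k$ belongs to $\cZ_{m_J}$, because $H$ has a vertex.

It follows that for $0\le j\le J$ and $\|z\|\le\sigma_j$,
\begin{equation}\label{small}
|\tilde g_k(z)-G_{k,j}(z)|\le b_{k,j},\qquad|D_{k,j}(z)|\le b_{k,j},
\end{equation}
where
\[
b_{k,j}:=2\,\E[\omega_f(H,\sigma_j);\,k\in\cZ_{m_j}]+n^{-3}.
\]
All these expectations refer to one and the same walk, so we can sum over $k$ inside the expectation. By Lemma~\ref{count} and (\ref{osc}),
\begin{equation}\label{sumb}
\sum_{k=0}^Nb_{k,j}\le Cm_j\ell^{2d}M\sigma_j+Cn^{-2}\le CM\ell^{2d}\sigma_j^3/\theta .
\end{equation}

\emph{Step 3: quadratic approximation.} Let $Q_{k,j}$ be the Taylor polynomial of $D_{k,j}$ at zero of degree two. Apply Lemma~\ref{markov} to $D_{k,j}$ on lines through the origin, using Step~1 and (\ref{small}). We get
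\begin{align}
|D_{k,j}(z)-Q_{k,j}(z)|&\le C\ell^6b_{k,j}\|z\|^3\sigma_j^{-3},&&\|z\|\le\sigma_j,\label{in}\\
|Q_{k,j}(z)|&\le C\ell^4b_{k,j}\|z\|^2\sigma_j^{-2},&&\|z\|>\sigma_j.\label{out}
\end{align}

Put $Q_k:=G_{k,J+1}+\sum_{j=0}^JQ_{k,j}$, a polynomial of degree at most two. Given $z$, let $j_*$ be the least $j\le J$ with $\sigma_j\ge\|z\|$, and let $j_*=J+1$ if there is none. Then
\begin{equation}\label{decomp}
\tilde g_k(z)-Q_k(z)=(\tilde g_k-G_{k,j_*})(z)+\sum_{j_*\le j\le J}(D_{k,j}-Q_{k,j})(z)-\sum_{j<j_*}Q_{k,j}(z).
\end{equation}
We sum the moduli of these terms over $k$ and compare the sums with
\[
\Psi(z):=1+\|z\|^2\min(\|z\|,\sqrt n).
\]

Consider the first term. If $j_*\le J$, then $\|z\|\le\sqrt n$ and $\sigma_{j_*}\le\max(\ell,\sqrt2\|z\|)$. By (\ref{small}) and (\ref{sumb}), the sum is at most $CM\ell^{2d+3}\Psi(z)/\theta$. If $j_*=J+1$, then $\sigma_J\le\min(\|z\|,\sqrt n)$. By (\ref{osc}), the sum is at most
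\[
nM\|z\|\le4M\sigma_J^2\|z\|/\theta\le4M\Psi(z)/\theta .
\]

For each $j$ with $j_*\le j\le J$ we have $\|z\|\le\sqrt n$, and (\ref{in}) and (\ref{sumb}) give the bound $CM\ell^{2d+6}\|z\|^3/\theta$. For each $j<j_*$ we have $\sigma_j\le\min(\|z\|,\sqrt n)$, and (\ref{out}) and (\ref{sumb}) give $CM\ell^{2d+4}\|z\|^2\sigma_j/\theta$. There are at most $C\ell$ values of $j$. Hence (\ref{decomp}) yields
\[
\sum_{k=0}^N|\tilde g_k(z)-Q_k(z)|\le CM\ell^{2d+7}\Psi(z)/\theta,\qquad z\in\R^d.
\]

Now $\E Q_k(X)=\E Q_k(\xi)$ and $\Psi(z)\le1+n^{(3-p)/2}\|z\|^p$. Therefore the modulus of (\ref{deriv}) is at most $CMn^{(3-p)/2}\ell^{2d+7}/\theta$. Integration over $\ell^2/N\le\theta\le1$ adds one more factor $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
We may assume that $n$ is large. Dilations preserve increasing families, so it suffices to bound $\rho(H_n,K_n)$. Suppose first that $X$ has a density. Put
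\[
\Delta:=\sup_{0\le\theta\le1}\rho(H_n^\theta,K_n),\qquad\Lambda:=\ell^{d+3}n^{-1/2},\qquad L:=n^{(3-p)/2}\ell^{2d+8}.
\]

Fix an increasing family $\cA$ and a number $\varepsilon\ge\ell$. Define
\[
f_+(A):=\frac1\varepsilon\int_0^\varepsilon\mathbf 1\{A\in\cA^s\}\,\mathrm ds,\qquad
f_-(A):=\frac1\varepsilon\int_{-\varepsilon}^0\mathbf 1\{A\in\cA^s\}\,\mathrm ds .
\]
Then
\begin{equation}\label{sand}
\mathbf 1_{\cA^{-\varepsilon}}\le f_-\le\mathbf 1_{\cA}\le f_+\le\mathbf 1_{\cA^{\varepsilon}}.
\end{equation}
By (\ref{shift}), both functions are Lipschitz and
\begin{equation}\label{oscf}
\omega_{f_\pm}(A,r)\le\min(1,r/\varepsilon)\,\mathbf 1\{A\in\cA^{r+\varepsilon}\setminus\cA^{-r-\varepsilon}\}.
\end{equation}

The last step of the mixed walk is independent of $H_{n-1}^\theta$. With probability at least $1/2$ its length is at most $v:=\sqrt{2d}$. So (\ref{shift}), the definition of $\Delta$ and Lemma~\ref{anti} give, for $s\ge1$,
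\[
P(H_{n-1}^\theta\in\cA^s\setminus\cA^{-s})\le2P(H_n^\theta\in\cA^{s+v}\setminus\cA^{-s-v})\le4\Delta+Cs\Lambda .
\]
Together with (\ref{oscf}), this shows that $f_\pm$ satisfy (\ref{osc}) with $M=4\Delta/\varepsilon+C\Lambda$.

Realize $H_n^1$ as the hull of $W(0),\dots,W(n)$. Then $d_H(H_n^1,K_n)\le\ell\le\varepsilon$ with probability at least $1-1/n$. By (\ref{shift}), (\ref{sand}) and Lemma~\ref{anti},
\[
|\E f_\pm(H_n^1)-P(K_n\in\cA)|\le P(K_n\in\cA^{2\varepsilon}\setminus\cA^{-2\varepsilon})+1/n\le C\varepsilon\Lambda .
\]

Combine this with Lemma~\ref{lind} and (\ref{sand}), and take the supremum over $\cA$ and $\theta$. We obtain
\[
\Delta\le C_1L\,(4\Delta/\varepsilon+C\Lambda)+C\varepsilon\Lambda,
\]
where $C_1\ge1$ is the constant of Lemma~\ref{lind}. The choice $\varepsilon=8C_1L$ gives
\[
\Delta\le CL\Lambda=Cn^{-(p-2)/2}\ell^{3d+11}.
\]

For general $X$, apply this bound to the steps $\sqrt{1-\eta^2}\,X+\eta\xi$, $0<\eta<1$, with $\xi$ independent of $X$. They have densities and satisfy Assumption~\ref{ass} with $2^p\beta$ in place of $\beta$. As $\eta\to0$, their hulls converge in law to $H_n$. Use the continuous functions $f_\pm$ with $\varepsilon=1$. By (\ref{sand}),
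\[
P(K_n\in\cA^{-1})-CL\Lambda\le P(H_n\in\cA)\le P(K_n\in\cA^{1})+CL\Lambda .
\]
Lemma~\ref{anti} with $r=1$ completes the proof.
\end{proof}

\section{Examples}\label{sec5}

We first apply Theorem~\ref{rate}, whose right-hand side we denote by $\rho_n$. Examples~\ref{ex4} and~\ref{ex5} show how far it can be improved.

\begin{example}
The intrinsic volumes $V_1,\dots,V_d$, the diameter, the minimal width, the inradius and the circumradius are size functionals. In the plane this list includes the perimeter $2V_1$ and the area $V_2$. By Theorem~\ref{dens}, each of them has a bounded real-analytic density when evaluated at $K$.

Let $F_1,\dots,F_m$ be any such functionals, of degrees $a_1,\dots,a_m$. The complement of $\{F_1\le x_1,\dots,F_m\le x_m\}$ is increasing. Hence
\[
\sup_{x\in\R^m}\Big|P\big(n^{-a_j/2}F_j(H_n)\le x_j,\ j\le m\big)-P\big(F_j(K)\le x_j,\ j\le m\big)\Big|\le\rho_n ,
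\]
and the bound does not depend on $m$. In particular, under a third moment the planar limit theorems of \cite{wx} for centred non-degenerate walks hold in the Kolmogorov metric with the rate $O(n^{-1/2}\log^{17}n)$.
\end{example}

\begin{example}
For any set $B\subset\R^d$ the family $\{A:A\supset B\}$ is closed and increasing. So
\[
\sup_{B\subset\R^d}\big|P(\sqrt n\,B\subset H_n)-P(B\subset K)\big|\le\rho_n .
\]
When $B$ is one point, the limit is given by the formulae of \cite{kab1,kab2}. They therefore approximate the covering probabilities of every walk satisfying Assumption~\ref{ass}, uniformly in the point.
\end{example}

\begin{example}
Inclusion is a closed relation on $\cK$. Strassen's theorem \cite[Theorem~11]{str} says that $Y_1$ and $Y_2$ can be coupled with $P(Y_1\subset Y_2)\ge1-\eta$ provided that
\[
P(Y_1\in\mathcal U)\le P(Y_2\text{ contains an element of }\mathcal U)+\eta
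\]
for all open $\mathcal U\subset\cK$. The event on the right is given by an increasing $\sigma$-compact family that contains $\mathcal U$. So there is a coupling in which $K\subset n^{-1/2}H_n$ with probability at least $1-\rho_n$. In the same way there is another coupling in which the opposite inclusion has probability at least $1-\rho_n$.
\end{example}

\begin{example}\label{ex4}
Let $\cA$ consist of the sets that contain the origin in their interior. Then $P(K\in\cA)=1$. If $X$ is symmetric and has a density, a theorem of Kabluchko, Vysotsky and Zaporozhets \cite[Theorem~5.1]{kvz} gives
\[
\rho(n^{-1/2}H_n,K)\ge P(0\notin\conv\{S_1,\dots,S_n\})\sim\frac{(\log n)^{d-1}}{2^{d-2}(d-1)!\sqrt{\pi n}} .
\]
This applies even to Gaussian steps. So for $p=3$ the power of $\log n$ in Theorem~\ref{rate} must be at least $d-1$.
\end{example}

\begin{example}\label{ex5}
Fix $p'>p$. Let $X$ be rotation invariant, with identity covariance matrix and with $P(\|X\|>x)$ asymptotic to a positive multiple of $x^{-p'}$. It satisfies Assumption~\ref{ass} for some $\beta$. The diameter of $H_n$ is at least the length of the longest step. Therefore $P(\operatorname{diam}H_n>\ell\sqrt n)$ is at least a constant times $n^{-(p'-2)/2}\ell^{-p'}$, whereas $P(\operatorname{diam}K>\ell)\le Ce^{-c\ell^2}$. As $p'$ can be arbitrarily close to $p$, the exponent $(p-2)/2$ cannot be increased, even for the diameter alone.
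\end{example}

\section{Concluding Remarks}\label{sec6}

Theorem~\ref{rate} and Example~\ref{ex5} determine the polynomial order of convergence of the hull for every $d$ and every $p\in(2,3]$. The power of the logarithm is not determined. For $p=3$ it lies between $d-1$ and $3d+11$, and we made no attempt to optimize the upper value. The event in Example~\ref{ex4} depends on the position of the origin, so it does not exclude the clean rate $n^{-1/2}$ for a fixed size functional. We have not proved that rate.

Functionals of degree zero, such as the ratio of the perimeter to the diameter, are not increasing and are not covered by Theorems~\ref{dens} and~\ref{rate}. Walks with a drift are not covered either. Their limit is the hull of a space-time Brownian path \cite{wx}, which records the duration of the path, so Lemma~\ref{mellin} would need a substitute.

\end{document}
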